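\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Dl}{\Delta_{\rm lin}}
\newcommand{\Ds}{\Delta_{\rm Sh}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bn}{{\bf n}}
\newcommand{\ba}{{\bf a}}
\allowdisplaybreaks

\title{On the Capacity of Linear Computation Broadcast\\ Beyond Three Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear computation broadcast (LCBC), a server holds $d$ dimensional data over a finite field and sends one message from which each of $K$ users, aided by linear side-information, recovers a linear function of the data. For $K\leq 3$ the capacity of every instance is known, linear codes achieve it, and Shannon-type inequalities prove the converse. This work shows how each of these facts changes with more users. For $K=4$ we determine the \emph{linear} capacity of every instance over every finite field. It is given by a finite linear program whose variables correspond to the indecomposable systems of four subspaces of dimension at most $3d^2+2$. However, linear codes are no longer optimal and Shannon-type bounds are no longer tight. For an instance with $K=d=4$ over any field of odd characteristic $p$, the best Shannon-type bound on the broadcast cost is $2$, the best linear code costs $5/2$, and the optimal cost is exactly $4-\kappa_p\in[13/6,\,2.275]$, where $\kappa_p$ is the Katz--Tao sums-differences exponent in characteristic $p$. Over $\F_3$, finding this capacity is equivalent to finding the growth rate of the smallest Kakeya sets in $\F_3^n$. For $K=5$, over every fixed finite field, it is undecidable whether the optimal cost, or the optimal linear cost, equals a given integer.
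\end{abstract}

\section{Introduction}
A network that serves computations rarely starts from scratch. Its nodes hold the results of earlier computations, and these are related in known ways to what the nodes need next. The linear computation broadcast (LCBC) problem of Sun and Jafar \cite{SJ} is the basic one-to-many model of this situation. A server has $d$ dimensional data over $\F_q$. Each of $K$ users knows some linear functions of the data and wants others. One asks for the least amount of broadcast information, per computation, that satisfies them all.

The capacity of every instance was found for $K=2$ in \cite{SJ}, and for $K=3$ by Yao and Jafar \cite{YJ3}. The two solutions share three features. The capacity has an explicit finite description, linear codes achieve it, and the converse needs only Shannon inequalities and functional submodularity. For $K\geq4$ the problem has remained open. Ma and Tuninetti \cite{MT} give an achievable scheme for every $K$, built from certain sums and intersections of the users' subspaces. Yao and Jafar \cite{YJg} note that LCBC with many users contains index coding, and therefore study \emph{generic} instances.

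Index coding is indeed a serious obstacle. It can require non-linear codes \cite{LS,BKL} and non-Shannon inequalities \cite{SJns}, and closely related problems are undecidable \cite{Li,KY,Yashfe}. But those examples have many users, and in the undecidability results the number of users or variables grows with the input. They leave open whether the solutions for $K=2,3$ can be continued to each fixed $K$. That is the question studied here.

A small example shows what happens at the next step. Let $q$ be odd, let the data be $(\bA,\bB,\bC,\bD)$, and consider the following instance, which we call $\Lambda_4$.
\begin{center}
\begin{tabular}{ccc}
\toprule
User & Has & Wants\\ \midrule
1 & $\bA$ & $\bB$\\
2 & $\bC$ & $\bD$\\
3 & $\bA+\bC$ & $\bB+\bD$\\
4 & $\bA-\bC,\ \bB-\bD$ & $\bC,\ \bD$\\ \bottomrule
\end{tabular}
\end{center}
User $4$ needs $2$ symbols per computation, and no argument based on Shannon inequalities and functional submodularity gives a larger bound. The best linear code, at any batch size, sends $5/2$ symbols. Neither number is correct. The optimal cost lies strictly between them, and determining it is equivalent to an open problem in additive combinatorics that arose from the Kakeya conjecture \cite{KT}.

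The main results of this work locate the number of users at which each feature of the known solutions is lost.
\begin{center}\small
\begin{tabular}{lll}
\toprule
 & Linear codes & Arbitrary codes\\ \midrule
$K\leq3$ \cite{SJ,YJ3} & explicit formula & same as linear\\
$K=4$ & finite linear program (Thm.~\ref{thm:four}) & can be strictly better (Thm.~\ref{thm:kakeya})\\
$K\geq5$ & undecidable (Cor.~\ref{cor:und}) & undecidable (Cor.~\ref{cor:und})\\ \bottomrule
\end{tabular}
\end{center}
The positive result rests on a separation of roles. An instance has $2K$ subspaces, but only the $K$ spaces that combine each user's demand and side-information constrain the algebraic structure of a linear code. The side-information enters through linear inequalities on how often each structure is used (Theorem \ref{thm:LP}). For four users this lets us apply the classification of systems of four subspaces \cite{GP,DR}.

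The closest earlier work in spirit is that of Sun \cite{Sun}, who relates the four subspace problem to \emph{many-to-one} linear computation. For four lines in a plane he shows that the capacity of that model depends on the cross-ratio, and that codes linear over a subfield can beat $\F_q$-linear codes. He uses an eigenspace argument for linear codes and a sumset inequality for general codes, and arguments of both kinds appear below. Con and Tamo \cite{CT} earlier found non-linear gains in the repair of Reed--Solomon codes over prime fields. Our five-user construction adapts Reineke's encoding of equations by invariant subspaces \cite{Reineke}. It draws undecidability from the word problem, as K\"uhne and Yashfe do for matroids \cite{KY}, and it controls non-linear codes with the polynomial Freiman--Ruzsa theorem \cite{GGMT1,GGMT2}.

\section{Notation}
\subsection{Miscellaneous}
We write $[K]=\{1,\ldots,K\}$ and $(x)^+=\max\{0,x\}$. The field $\F_q$ has characteristic $p$. The column span of a matrix ${\bf v}$ is $\langle{\bf v}\rangle$, and its rank is $\rk({\bf v})$. For subsets $A,B$ of an abelian group, $A\pm B=\{a\pm b:a\in A,b\in B\}$.

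\subsection{Systems of subspaces}
A \emph{$K$-system} $N=(N_0;N_1,\ldots,N_K)$ is a finite dimensional $\F_q$-vector space $N_0$ with $K$ subspaces. Its dimension vector is $\bn=(n_0;n_1,\ldots,n_K)$, where $n_i=\dim N_i$. Direct sums are taken componentwise. A non-zero system is \emph{indecomposable} if it is not the direct sum of two non-zero systems. Every system is a direct sum of indecomposable ones.

For two systems $N,M$, let $\Hom(N,M)$ be the space of linear maps $\varphi:N_0\to M_0$ with $\varphi(N_k)\subseteq M_k$ for all $k\in[K]$. Its dimension $\hom(N,M)$ is additive over direct sums in each argument.

\section{Problem Formulation: Linear Computation Broadcast}
\subsection{LCBC$(\F_q,{\bf v}_{[K]},{\bf v}'_{[K]})$}
We use the model of \cite{YJg}. A batch of $L$ data instances is a matrix ${\bf x}\in\F_q^{d\times L}$. User $k$ knows ${\bf x}^T{\bf v}_k'$ and wants ${\bf x}^T{\bf v}_k$, where ${\bf v}_k',{\bf v}_k$ are fixed matrices with $d$ rows. A scheme chooses $L$ and an encoder $\Phi:\F_q^{d\times L}\to\mathcal S$. It is \emph{achievable} if every user can compute its demand from ${\bf S}=\Phi({\bf x})$ and its side-information, for every ${\bf x}$. Its cost is $\log_q|\mathcal S|/L$.

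The infimum of achievable costs is $\Delta^*$, and the capacity is $1/\Delta^*$. The infimum over $\F_q$-linear encoders, with $L$ still arbitrary, is $\Dl$, and the linear capacity is $1/\Dl$. Define
\begin{align}
V_k'=\langle{\bf v}_k'\rangle,\qquad U_k=\langle[{\bf v}_k',{\bf v}_k]\rangle,\qquad M=(\F_q^d;U_1,\ldots,U_K).
\end{align}

\subsection{Shannon-type bounds}
Consider all polymatroids $f$ (non-decreasing submodular set functions with $f(\emptyset)=0$) on the ground set $\{{\bf S}\}\cup\F_q^d$ such that
\begin{align}
f(W)=\dim\langle W\rangle\ \ \forall W\subseteq\F_q^d,\qquad f({\bf S},\F_q^d)=d,\qquad f({\bf S},V_k')=f({\bf S},U_k)\ \ \forall k.\label{eq:sh}
\end{align}
Let $\Ds$ be the least value of $f({\bf S})$. For uniform data, the entropies of ${\bf S}$ and the variables ${\bf x}^Tv$, $v\in\F_q^d$, in $q$-ary units and divided by $L$, form such a polymatroid. Hence $\Ds\leq\Delta^*\leq\Dl$. Since every linear function of the data is in the ground set, $\Ds$ accounts for functional submodularity as used in \cite{YJ3,YJg}.

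\subsection{Decodable sets}
Call $\mathcal C\subseteq\F_q^{d\times L}$ \emph{decodable} if, for every user, any two elements of $\mathcal C$ that give the same side-information also give the same demand. The following lemma is standard in index coding (cf.\ \cite{AHLSW}).

\begin{lemma}\label{lem:dec}
An achievable scheme of cost $\Delta$ yields a decodable set of size at least $q^{(d-\Delta)L}$. Conversely, a non-empty decodable set $\mathcal C$ yields an achievable scheme of cost at most $d-\frac1L\log_q|\mathcal C|+o(1)$ as $L\to\infty$. A decodable subspace $\mathcal C$ yields a linear scheme of cost $d-\frac1L\dim\mathcal C$.
\end{lemma}
\begin{proof}
For the first claim take the largest fiber of $\Phi$. For the others, note that translates of a decodable set are decodable. Let $Q=q^{dL}$ and choose $t=\lfloor (Q/|\mathcal C|)\ln Q\rfloor+1$ independent uniform translates of $\mathcal C$. The expected number of uncovered points is $Q(1-|\mathcal C|/Q)^t<1$, so some choice covers all the data. The server sends the index of a translate containing ${\bf x}$. For a subspace, it sends the coset of ${\bf x}$.
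\end{proof}

\section{Results: Capacity Beyond Three Users}
\subsection{Linear capacity}
Let $\mathcal T_k$ be the set of subspaces $T$ with $V_k'\subseteq T\subseteq U_k$. For a $K$-system $N$ and $T\in\mathcal T_k$, define
\begin{align}
r_{k,T}(N)=\dim N_k-\dim\big\{y\in N_k:\varphi(y)\in T\ \text{ for all }\varphi\in\Hom(N,M)\big\}.\label{eq:r}
\end{align}
One may think of $N$ as a pattern of $n_0$ transmitted symbols. Then $r_{k,T}(N)$ counts the dimensions of the pattern that can be useful to User $k$ if that user already knows $T$.

\begin{theorem}\label{thm:LP}
For every LCBC instance, with any number of users,
\begin{align}
\Dl=\inf\Big\{\sum_N\lambda_N\,n_0\ :\ \sum_N\lambda_N\,r_{k,T}(N)\geq\dim(U_k/T)\ \ \forall k\in[K],\ T\in\mathcal T_k\Big\},\label{eq:LP}
\end{align}
where $N$ ranges over the indecomposable $K$-systems up to isomorphism, and $\lambda_N\geq0$ is non-zero for finitely many $N$.
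\end{theorem}

The program has finitely many constraints, but for $K\geq4$ it has infinitely many variables. For four users, finitely many are enough.

\begin{theorem}\label{thm:four}
For $K=4$, the value of \eqref{eq:LP} is unchanged when $N$ is restricted to indecomposable systems with $n_0\leq3d^2+2$. Thus $\Dl$ is the value of a finite linear program with integer coefficients. In particular, the linear capacity of every four-user instance can be computed exactly, and $\Dl$ is rational.
\end{theorem}
The proofs appear in Sections \ref{sec:LP} and \ref{sec:four}.

\subsection{$K=4$ users: non-linear codes}
For $G\subseteq\F_p^n\times\F_p^n$, let $m(G)$ be the largest of the sizes of its images under the three maps $(x,y)\mapsto x$, $y$, $x+y$. Call $G$ \emph{admissible} if $|G|\geq2$ and $(x,y)\mapsto x-y$ is injective on $G$. The sums-differences exponent in characteristic $p$ is
\begin{align}
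\kappa_p=\sup\Big\{\frac{\log|G|}{\log m(G)}\ :\ n\geq1,\ G\subseteq\F_p^n\times\F_p^n\text{ admissible}\Big\}.
\end{align}
Only addition is involved, so $\F_p^n$ may be replaced by $\F_q^n$. Katz and Tao \cite{KT} proved that $|G|\leq m(G)^{11/6}$ for finite admissible sets in any abelian group. An example of Ruzsa, recalled in Section \ref{sec:ex2}, gives a lower bound. Thus for odd $p$,
\begin{align}
1.725<\frac{\log27}{\log(27/4)}\leq\kappa_p\leq\frac{11}{6}.\label{eq:kappa}
\end{align}
The exact value is unknown. For improved bounds on the corresponding exponent over the reals, see \cite{Lemm,Farnamfar}.

\begin{theorem}\label{thm:kakeya}
For the instance $\Lambda_4$ over any finite field of odd characteristic $p$,
\begin{align}
\Ds=2,\qquad\Delta^*=4-\kappa_p,\qquad\Dl=5/2.
\end{align}
In particular, $\Ds<13/6\leq\Delta^*<2.275<\Dl$. Encoders that are linear only over $\F_p$ also cost at least $5/2$.
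\end{theorem}

A Kakeya set in $\F_3^n$ is a set that contains a line in every direction; see \cite{KLSS}. Let $k(n)$ be the least size of such a set.

\begin{corollary}\label{cor:kakeya}
For $\Lambda_4$ over $\F_3$, $\ \Delta^*=4-\lim_{n\to\infty}n/\log_3k(n)$.
\end{corollary}
Theorem \ref{thm:kakeya} is proved in Section \ref{sec:kakeya} and Appendix \ref{app:sh}, and the corollary in Appendix \ref{app:kakeya}.

\subsection{$K=5$ users}
Let $\mathcal E$ be a finite system of equations $P(z_1,\ldots,z_s)=0$, where each $P$ is a polynomial over $\F_p$ in non-commuting variables. Call $\mathcal E$ \emph{approximately solvable} if for every $\varepsilon>0$ there are $n\geq1$ and $Z_1,\ldots,Z_s\in\F_p^{n\times n}$ with $\rk P(Z_1,\ldots,Z_s)\leq\varepsilon n$ for every $P$ in $\mathcal E$.

\begin{theorem}\label{thm:five}
Fix $\F_q$. There is an algorithm that turns $\mathcal E$ into a five-user LCBC instance over $\F_q$ and an integer $c\leq\Delta^*$, for which the following are equivalent:
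\begin{center}
(a) $\mathcal E$ is approximately solvable;\qquad (b) $\Dl=c$;\qquad (c) $\Delta^*=c$.
\end{center}
\end{theorem}

\begin{corollary}\label{cor:und}
Fix $\F_q$ and $K\geq5$. No algorithm decides, given a $K$-user instance and an integer $c$, whether $\Delta^*=c$. The same holds for $\Dl$.
\end{corollary}
Both are proved in Section \ref{sec:five}.

\subsection{Observations}
\begin{enumerate}
\item For $K=3$ there are nine indecomposable systems. Eight have $n_0=1$, and the ninth consists of three lines in a plane. These are the patterns behind the subspace decomposition in \cite{YJ3}. Theorem \ref{thm:LP} identifies what replaces them for larger $K$.

\item Linear codes are suboptimal for $K=4$ over every field except possibly $\F_2$. For even $q>2$, pick $\theta\in\F_q\setminus\F_2$ and give User $4$ of $\Lambda_4$ the side-information $\bA+\theta\bC,\ \bB+\theta\bD$. The scheme of Section \ref{sec:ach} applies with $x+\theta y$ in place of $x-y$ and $G=\F_2\times\F_2$, and gives $\Delta^*=2$. The argument of Section \ref{sec:lin}, with $(-\theta z,z)$ in place of $(z,z)$, gives $\Dl\geq5/2$. This is a subfield gain of the kind found in \cite{Sun}. The gain in Theorem \ref{thm:kakeya} is different, since it occurs over prime fields too.

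\item Five users can simulate linear coding for any number of users, including vector linear index coding. For a $K$-user instance over $\F_p$ and positive integers $a,b$, consider the equations
\begin{align*}
{\bf v}_k\otimes I_b=FD_k+({\bf v}_k'\otimes I_b)D_k',\qquad k\in[K],
\end{align*}
where $F,D_k,D_k'$ are matrices of non-commuting unknowns and $F$ has $a$ columns. They are approximately solvable exactly when $\Dl\leq a/b$. Indeed, errors of rank $\varepsilon n$ are repaired by $O(\varepsilon n)$ extra symbols, and deleting $\varepsilon n$ symbols from a scheme causes errors of rank at most $\varepsilon n$. Theorem \ref{thm:five} turns this into a question about five users.

\item Corollary \ref{cor:und} rules out any five-user analogue of Theorem \ref{thm:four} or of the formula in \cite{YJ3}. It concerns exact values, and makes no claim about approximating the capacity.
\end{enumerate}

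\section{Examples}
\subsection{Example 1: a linear scheme for $\Lambda_4$}\label{sec:ex1}
Take $L=2$, and let subscripts denote the instance. The server sends
\begin{align}
\bB_2,\quad\bD_2,\quad\bB_1+\bA_1,\quad\bD_1+\bC_2,\quad\bB_1+\bD_1.\label{eq:scheme}
\end{align}
Users $1,2,3$ decode directly. User $4$ combines $\bB_1+\bD_1$ with $\bB_1-\bD_1$ to get $\bB_1$ and $\bD_1$. It then gets $\bA_1$ and $\bC_2$, and finally $\bC_1$. The cost is $5/2$.

In terms of Theorem \ref{thm:LP}, the first two symbols form a pattern $N$ with dimension vector $(2;1,1,1,2)$. Each of the other three is a pattern with $n_0=1$, and all four weights are $1/2$. Using $N$ alone with weight $1$ would satisfy Users $1,2,3$ at cost $2$. However, every homomorphism from $N$ to $M$ produces two symbols $\alpha\bA+\beta\bB$ and $\alpha\bC+\beta\bD$, whose difference User $4$ already knows. So $r_{4,V_4'}(N)=1$, while User $4$ needs $2$.

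\subsection{Example 2: a non-linear pattern}\label{sec:ex2}
The following set is due to Ruzsa (see \cite{Lemm}). Let $G$ consist of the pairs $(x,y)\in\F_p^{3n}\times\F_p^{3n}$ in which $(x_i,y_i)$ takes each of the values $(0,1),(1,0),(1,1)$ exactly $n$ times. For odd $p$ the three differences $-1,1,0$ are distinct, so $G$ is admissible. Each of $x$, $y$, $x+y$ takes one value $n$ times and another $2n$ times. Hence
\begin{align}
|G|=\frac{(3n)!}{(n!)^3}=27^{\,n+o(n)},\qquad m(G)=\binom{3n}{n}=(27/4)^{n+o(n)}.
\end{align}
Suppose the broadcast confines $x=(\bA,\bB)$ and $y=(\bC,\bD)$ to such a set. Then User $4$ learns everything from $x-y$, and each other user is left with at most $m(G)$ candidates. After a random linear change of the set, that user's side-information acts as a hash that tells the candidates apart. Section \ref{sec:ach} makes this precise.

\section{Proof of Theorem \ref{thm:LP}}\label{sec:LP}
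Identify the linear forms in ${\bf x}$ with $(\F_q^d)^L$. A linear encoder is described by the subspace $S$ of forms that it reveals, and costs $\dim S/L$. User $k$ can decode exactly when $U_k^L\subseteq S+(V_k')^L$. Since $V_k'\subseteq U_k$, this is equivalent to
\begin{align}
(S\cap U_k^L)+(V_k')^L=U_k^L.\label{eq:lindec}
\end{align}
Note also that $r_{k,T}$ is additive over direct sums, because a homomorphism from a direct sum can be chosen separately on each summand.

\subsection{Converse}
Given an achievable $S$, let $N=(S;S\cap U_1^L,\ldots,S\cap U_K^L)$. The $L$ coordinate projections $S\to\F_q^d$ belong to $\Hom(N,M)$. By \eqref{eq:lindec}, for each $T\in\mathcal T_k$ they jointly map $N_k$ onto $(U_k/T)^L$. The kernel of this map contains the subspace in \eqref{eq:r}. Therefore $r_{k,T}(N)\geq L\dim(U_k/T)$. Decompose $N$ into indecomposables and divide the multiplicities by $L$. The result is a feasible point of \eqref{eq:LP} with value $\dim S/L$.

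\subsection{Achievability}
Fix a feasible $\lambda$. Let $N$ be the direct sum of $\lceil\lambda_{N'}L\rceil$ copies of each indecomposable $N'$. Then $r_{k,T}(N)\geq L\dim(U_k/T)$ for all $k,T$. Choose $\varphi_1,\ldots,\varphi_L$ independently and uniformly from $\Hom(N,M)$, put $\varphi=(\varphi_1,\ldots,\varphi_L)$, and let $S=\varphi(N_0)$.

Let $\Xi_k$ be the space of tuples $\xi=(\xi_1,\ldots,\xi_L)$ of linear functionals on $U_k$ that vanish on $V_k'$ and satisfy
\begin{align}
\textstyle\sum_{\ell=1}^L\xi_\ell\circ\varphi_\ell=0\quad\text{on }N_k.\label{eq:xi}
\end{align}
Then $\dim\Xi_k$ is the codimension of $\varphi(N_k)+(V_k')^L$ in $U_k^L$. So $\dim\Xi_k$ further symbols, added to $S$, satisfy User $k$.

Fix a tuple $\xi$ whose entries have common kernel $T\in\mathcal T_k$. The left side of \eqref{eq:xi} is a linear function of $(\varphi_1,\ldots,\varphi_L)$ with values in the dual of $N_k$. Its image is spanned by the functionals $\eta\circ\psi$, where $\eta$ vanishes on $T$ and $\psi\in\Hom(N,M)$. Their common kernel is the subspace in \eqref{eq:r}, so the image has dimension $r_{k,T}(N)$. Hence \eqref{eq:xi} holds with probability $q^{-r_{k,T}(N)}$. At most $q^{L\dim(U_k/T)}$ tuples have common kernel $T$, so
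\begin{align}
\mathbb E\,|\Xi_k|\leq\sum_{T\in\mathcal T_k}q^{L\dim(U_k/T)-r_{k,T}(N)}\leq|\mathcal T_k|.
\end{align}
Thus some choice of $\varphi$ has $\sum_k|\Xi_k|\leq\sum_k|\mathcal T_k|$, a bound independent of $L$. The cost of the completed scheme exceeds the objective in \eqref{eq:LP} by at most $O(1/L)$. \hfill$\square$

\section{Proof of Theorem \ref{thm:four}}\label{sec:four}
We will show that the column of \eqref{eq:LP} belonging to a large indecomposable system is a non-negative combination of the columns of small ones.

\subsection{The columns in terms of homomorphisms}
Fix $T\in\mathcal T_k$, let $t=\dim(U_k/T)\leq d$, and let $\eta_1,\ldots,\eta_t$ be a basis of the functionals on $U_k$ that vanish on $T$. Form the direct sum of $t$ copies of $M$, and replace its $k^{th}$ subspace by $\{(u_1,\ldots,u_t)\in U_k^t:\sum_i\eta_i(u_i)=0\}$. Call the resulting system $M_{k,T}$.

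The linear map $(\varphi_1,\ldots,\varphi_t)\mapsto\sum_i\eta_i\circ\varphi_i|_{N_k}$ on $\Hom(N,M)^t$ has kernel $\Hom(N,M_{k,T})$. As in the previous section, its rank is $r_{k,T}(N)$. Hence
\begin{align}
r_{k,T}(N)=t\,\hom(N,M)-\hom(N,M_{k,T}).\label{eq:rhom}
\end{align}
Let $\mathcal Q$ be the finite set of indecomposable $4$-systems $Q$ with $\dim Q_0\leq d^2$. Both $M$ and $M_{k,T}$ are direct sums of members of $\mathcal Q$. By \eqref{eq:rhom}, the cost and all constraint coefficients of $N$ are fixed linear functions of its \emph{profile}
\begin{align}
h(N)=\big(n_0,\ (\hom(N,Q))_{Q\in\mathcal Q}\big).
\end{align}

\subsection{Facts about four subspaces}
Let $\boldsymbol\delta=(2;1,1,1,1)$. For dimension vectors $\bn,\ba$, define
\begin{align}
\nu(\bn)=\Big(n_k-\frac{n_0}2\Big)_{k\in[4]},\quad
\partial(\bn)=\sum_{k=1}^4n_k-2n_0,\quad
\langle\bn,\ba\rangle=\sum_{i=0}^4n_ia_i-a_0\sum_{k=1}^4n_k.
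\end{align}
Both $\nu$ and $\partial$ are unchanged by adding a multiple of $\boldsymbol\delta$. Direct expansion gives
\begin{align}
\langle\bn,\ba\rangle=\frac{n_0}2\,\partial(\ba)-\frac{a_0}2\,\partial(\bn)+\nu(\bn)\cdot\nu(\ba).\label{eq:euler}
\end{align}
View $4$-systems as representations of the quiver with four arrows into one vertex. We use the following standard facts, which hold over every field \cite{DR} (see also \cite{GP}).

\begin{itemize}
\item[(F1)] An indecomposable system has $\|\nu(\bn)\|^2\in\{0,1\}$. Every non-negative integer vector with $n_0>0$ and $\|\nu(\bn)\|^2=1$ is the dimension vector of an indecomposable system.

\item[(F2)] Indecomposables with $\partial(\bn)=0$, and their direct sums, are called \emph{regular}. The kernel of a homomorphism between regular systems is regular. The regular indecomposables are partitioned into \emph{tubes}. The regular subrepresentations of a regular indecomposable form a chain, and the non-zero quotients by them are indecomposable systems in the same tube.

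\item[(F3)] In three special tubes, the successive factors of this chain alternate between two systems with $n_0=1$ whose dimension vectors add to $\boldsymbol\delta$. We give these tubes degree $e=1$. The other tubes correspond to the monic irreducible polynomials other than $x$ and $x-1$. For a polynomial of degree $e$, all factors equal one system of that tube, with dimension vector $e\boldsymbol\delta$.

\item[(F4)] If $N,Q$ are indecomposable, with dimension vectors $\bn,\ba$, and do not lie in a common tube, then $\hom(N,Q)=\langle\bn,\ba\rangle^+$. (In general $\langle\bn,\ba\rangle=\hom(N,Q)-\dim\operatorname{Ext}^1(N,Q)$, and outside a common tube one of the two terms is zero.)
\end{itemize}

\subsection{Removing large systems}
From now on $\ba$ denotes the dimension vector of $Q\in\mathcal Q$. Put $g=\big(2,(\partial(\ba)^+)_{Q\in\mathcal Q}\big)$.

First suppose that $N$ lies in a tube containing no member of $\mathcal Q$. This tube is not special, so $\bn=\frac{n_0}2\boldsymbol\delta$. By (F4) and \eqref{eq:euler},
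\begin{align}
h(N)=\tfrac{n_0}2\,g.\label{eq:generic}
\end{align}
An irreducible polynomial of degree $d^2+1$ gives such a system $N^\circ$ with $\dim N_0^\circ=2d^2+2$. So $g$ is a positive multiple of the profile of a system allowed in Theorem \ref{thm:four}.

Now let $N$ be any other indecomposable with $n_0\geq3d^2+3$. We choose an indecomposable $N'$ with dimension vector $\bn'=\bn-e\boldsymbol\delta$ as follows.
\begin{enumerate}
\item If $\partial(\bn)\neq0$, take $e=1$. Here $\|\nu(\bn)\|^2=1$ and $n_k\geq n_0/2-1\geq1$, so $N'$ exists by (F1). Neither $N$ nor $N'$ lies in a tube.
\item If $N$ is regular, let $e$ be the degree of its tube. The tube meets $\mathcal Q$, so $2e\leq\max\{2,d^2\}$. Let $N'$ be the quotient of $N$ by its regular subrepresentation $N''$ of dimension vector $e\boldsymbol\delta$.
\end{enumerate}
In both cases $2e\leq d^2+1$, so $n_0'\geq2d^2+2$. We claim that
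\begin{align}
h(N)=h(N')+e\,g.\label{eq:reduce}
\end{align}
The first coordinate is clear. Fix $Q\in\mathcal Q$.

Suppose $Q$ and $N$ lie in a common tube. Every homomorphism $N\to Q$ has a regular kernel, whose ambient space has dimension at least $n_0-d^2>2e$. By (F2) this kernel contains $N''$. Hence $\hom(N,Q)=\hom(N',Q)$, which agrees with \eqref{eq:reduce} because $\partial(\ba)=0$.

Otherwise (F4) applies to both $N$ and $N'$, and $\langle\bn,\ba\rangle=\langle\bn',\ba\rangle+e\,\partial(\ba)$. This settles the case $\partial(\ba)=0$. If $\partial(\ba)\neq0$, then for both $\bn$ and $\bn'$ the first term of \eqref{eq:euler} has absolute value at least $d^2+1$. By (F1), $|\partial(\bn)|\leq2\|\nu(\bn)\|\leq2$, so the other two terms together have absolute value at most $d^2+1$. Thus $\langle\bn,\ba\rangle$ and $\langle\bn',\ba\rangle$ are both non-negative if $\partial(\ba)>0$, and both non-positive if $\partial(\ba)<0$. Their positive parts differ by $e\,\partial(\ba)^+$, which proves \eqref{eq:reduce}.

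By \eqref{eq:generic}, \eqref{eq:reduce} and induction on $n_0$, every profile is a non-negative combination of profiles of indecomposables with $n_0\leq3d^2+2$. Substituting these combinations into a feasible point of \eqref{eq:LP} changes neither its cost nor its constraints. Finally, over $\F_q$ there are finitely many systems of bounded dimension. They can be listed, and their coefficients \eqref{eq:r} can be computed by linear algebra. \hfill$\square$

\section{Proof of Theorem \ref{thm:kakeya}}\label{sec:kakeya}
Write a batch as $(X,Y)$, with $X=(\bA,\bB)$ and $Y=(\bC,\bD)$ in $\F_q^L\times\F_q^L$. A set is decodable for $\Lambda_4$ exactly when, on that set,
\begin{itemize}
\item[(D1)] each of $X$, $Y$, $X+Y$ is determined by its first half, and
\item[(D2)] $X-Y$ determines $(X,Y)$.
\end{itemize}

\subsection{Converse: $\Delta^*\geq4-\kappa_p$}
A decodable set $\mathcal C$ with $|\mathcal C|\geq2$ is admissible by (D2), and has $m(\mathcal C)\leq q^L$ by (D1). Hence $|\mathcal C|\leq q^{\kappa_pL}$, and Lemma \ref{lem:dec} gives the bound.

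\subsection{Achievability: $\Delta^*\leq4-\kappa_p$}\label{sec:ach}
Let $G\subseteq\F_q^n\times\F_q^n$ be admissible, and let $m=m(G)$. Its Cartesian power $G^j$ is admissible, with $m(G^j)=m^j$ and $|G^j|\leq m^{2j}$. Let $L$ be the least integer with $q^L\geq8m^j$. Choose a uniformly random $\F_q$-linear map
\begin{align}
\psi=(\psi_1,\psi_2):\F_q^{nj}\to\F_q^L\times\F_q^L.
\end{align}
Call $(x,y)\in G^j$ \emph{good} if the following hold for all $(x',y')\in G^j$:
\begin{align*}
\psi_1(x)=\psi_1(x')&\ \Rightarrow\ x=x', &\psi_1(x+y)=\psi_1(x'+y')&\ \Rightarrow\ x+y=x'+y',\\
\psi_1(y)=\psi_1(y')&\ \Rightarrow\ y=y', &\psi(x-y)=\psi(x'-y')&\ \Rightarrow\ x-y=x'-y'.
\end{align*}
Each of $x'$, $y'$, $x'+y'$ takes at most $m^j$ values, and $x'-y'$ takes at most $m^{2j}$. So a given pair fails to be good with probability at most $3m^jq^{-L}+m^{2j}q^{-2L}<1/2$. Fix $\psi$ for which at least half of the pairs are good, and let
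\begin{align}
\mathcal C=\{(\psi(x),\psi(y)):(x,y)\text{ is good}\}.
\end{align}
The three conditions on $\psi_1$ give (D1). The last condition and admissibility give (D2), and also show that distinct good pairs have distinct images. Thus $\mathcal C$ is decodable and $|\mathcal C|\geq|G|^j/2$. Since $L=j\log_qm+O(1)$, Lemma \ref{lem:dec} with $j\to\infty$ gives $\Delta^*\leq4-\log|G|/\log m$. Now take the supremum over $G$.

\subsection{Linear codes: $\Dl=5/2$}\label{sec:lin}
The scheme \eqref{eq:scheme} costs $5/2$. For the converse, let $\mathcal C$ be the kernel of an achievable $\F_p$-linear encoder. It is a decodable additive group. Let $\mathcal C_1,\mathcal C_2,\mathcal C_3$ be its subgroups on which $X$, $Y$, $X+Y$ vanish, respectively. By (D1), $|\mathcal C_i|\geq|\mathcal C|q^{-L}$.

The sum of these subgroups is direct. To see this, suppose that $(0,y)\in\mathcal C_1$, $(x,0)\in\mathcal C_2$ and $(z,-z)\in\mathcal C_3$ add to zero. Then $y=z$ and $x=-z$, so $(z,z)=(0,y)-(x,0)$ lies in $\mathcal C$. By (D2), $z=0$.

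Therefore $|\mathcal C|^3q^{-3L}\leq|\mathcal C|$. This gives $|\mathcal C|\leq q^{3L/2}$, so the cost is at least $5/2$. The remaining claim $\Ds=2$ is proved in Appendix \ref{app:sh}. \hfill$\square$

\section{Proof of Theorem \ref{thm:five} and Corollary \ref{cor:und}}\label{sec:five}
\subsection{Construction}
By introducing new variables for products, we may assume that all equations have degree at most two. This preserves approximate solvability, since rank is subadditive and does not increase under multiplication. Set $z_0=1$ and write each polynomial of $\mathcal E$ as $P=\sum_{i,j=0}^sc^P_{ij}z_iz_j$.

For an $\F_p$-vector space $R$, define
\begin{align}
E_0&=\{y=(y_0,\ldots,y_s)\in R^{s+1}\},\\
E_1&=\Big\{u=(u_{ij})_{i,j=0}^s\in R^{(s+1)^2}:\ u_{0j}=u_{j0}\ \ \forall j,\quad\sum_{i,j}c^P_{ij}u_{ij}=0\ \ \forall P\Big\}.
\end{align}
Let $E=E_0\oplus E_1$ and $W(R)=E^{s+2}$. For $0\leq j\leq s$, define $f_j:E\to E$ by
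\begin{align}
f_j(y,u)=\big((u_{0j},\ldots,u_{sj}),\,0\big).
\end{align}
For $w=(w^0,\ldots,w^{s+1})\in W(R)$, put
\begin{align}
\sigma w=(w^1,\ldots,w^{s+1},0),\qquad\tau w=(f_0w^0,\ldots,f_sw^0,w^0).
\end{align}
Since $f_if_j=0$, both $\sigma$ and $\tau$ are nilpotent. Hence $1+\sigma$ and $1+\tau$ are invertible. Also,
\begin{align}
\sigma^{s+1}\tau\sigma^j\tau\,w=(f_jw^0,0,\ldots,0),\qquad0\leq j\leq s.\label{eq:word}
\end{align}
Let $b=2(s+2)$. Let $\omega:W(R)\to R^b$ list the coordinates $y_0$ and $u_{00}$ of each of the $s+2$ components.

One data instance is a pair $(X,Y)\in W(\F_q)^2$, so $d=2\dim W(\F_q)$. The five users want, respectively,
\begin{align}
X,\qquad Y,\qquad X+Y,\qquad X+(1+\sigma)Y,\qquad X+(1+\tau)Y.\label{eq:five}
\end{align}
Each user's side-information is the image of its own demand under $\omega$. Set $c=d-2b$.

A batch of $L$ instances is an element of $W(R)^2$ with $R=\F_q^L$. On a decodable set each demand in \eqref{eq:five} takes at most $q^{bL}$ values. In particular the set has at most $q^{2bL}$ elements, so $\Delta^*\geq c$ by Lemma \ref{lem:dec}. It follows that (b) implies (c).

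\subsection{Achievability: (a) implies (b)}
Take $Z_1,\ldots,Z_s\in\F_p^{L\times L}$ with $\rk P(Z)\leq\varepsilon L$ for all $P$, and let $Z_0=I$. The common kernel $R_0\subseteq R=\F_q^L$ of the matrices $P(Z)$ has codimension at most $|\mathcal E|\varepsilon L$. Define
\begin{align}
J=\{(Z_iv)_i:v\in R\}\oplus\{(Z_iZ_jv)_{i,j}:v\in R_0\}\subseteq E,\qquad H=J^{s+2}.
\end{align}
Each $f_j$ maps $J$ into $J$, so $\sigma$ and $\tau$ map $H$ into $H$. Thus on $H\times H$ all five demands lie in $H$. Since $\omega$ is injective on $H$, the subspace $H\times H$ is decodable. Its dimension is $(2b-O(\varepsilon))L$, and Lemma \ref{lem:dec} gives $\Dl\leq c+O(\varepsilon)$.

\subsection{Converse: (c) implies (a)}
We use three results from additive combinatorics. All sets below are finite and non-empty.
\begin{itemize}
\item[(A1)] \emph{Paths of length three} \cite[Section 6.4]{TV}. There is an absolute constant $C$ with the following property. Suppose that $|A|,|B|\leq n$ and that the bipartite graph $G\subseteq A\times B$ has at least $n^2/\gamma$ edges, with $\gamma\geq2$. Then there are $A'\subseteq A$ and $B'\subseteq B$, each of size at least $n/\gamma^C$, such that every $x\in A'$ and $y\in B'$ are joined by at least $n^2/\gamma^C$ walks of length three in $G$.
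\item[(A2)] \emph{Pl\"unnecke and Ruzsa inequalities} \cite{TV}. If $|A+B|\leq\gamma|A|$, then $|B+B|\leq\gamma^2|A|$. For any $A,B_1,B_2$, we have $|A|\,|B_1-B_2|\leq|A+B_1|\,|A+B_2|$.
\item[(A3)] \emph{Polynomial Freiman--Ruzsa theorem} \cite{GGMT1,GGMT2}. If $B$ lies in an $\F_p$-vector space and $|B+B|\leq\gamma|B|$, then $B$ is covered by at most $(2\gamma)^{C_p}$ cosets of an $\F_p$-subspace of size at most $|B|$. The constant $C_p$ depends only on $p$.
\end{itemize}

Assume $\Delta^*=c$. There are schemes of cost $c+o(1)$, and by repetition we may assume that $L\to\infty$. Put $n=q^{bL}$. Lemma \ref{lem:dec} gives decodable sets $G$ with $|G|\geq n^{2-o(1)}$. Let $A$ and $B$ be the sets of values of $X$ and $Y$ on $G$. Then $|A|,|B|\leq n$, and $\omega$ is injective on $B$.

\medskip\noindent\emph{Step 1: small sumsets.}
Take $A',B'$ from (A1), so that both have size $n^{1-o(1)}$. Let $\rho\in\{1,1+\sigma,1+\tau\}$. A walk $x,y',x',y$ in $G$ gives
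\begin{align}
x+\rho y=(x+\rho y')-(x'+\rho y')+(x'+\rho y).
\end{align}
Each of the three terms on the right is one of the at most $n$ values of $X+\rho Y$ on $G$. For fixed $x,y$, distinct walks give distinct triples, because $\rho$ is invertible. So each element of $A'+\rho B'$ arises from at least $n^{2-o(1)}$ of the at most $n^3$ triples. Hence
\begin{align}
|A'+\rho B'|\leq n^{1+o(1)}.\label{eq:sumset}
\end{align}

\noindent\emph{Step 2: an almost invariant subspace.}
By \eqref{eq:sumset} with $\rho=1$ and (A2), $|B'+B'|\leq n^{1+o(1)}$. By (A3), there is an $\F_p$-subspace $H\subseteq W(R)$ with $|H|\leq n$, and a set $B''\subseteq B'$ of size $n^{1-o(1)}$ inside one coset of $H$. By \eqref{eq:sumset} and (A2),
\begin{align}
|B''-\rho B''|\leq n^{1+o(1)}.
\end{align}
The homomorphism $(y,y')\mapsto y-\rho y'$ from $H\times H$ onto $H+\rho H$ has fibers of equal size. A translate of $B''\times B''$ has density $n^{-o(1)}$ in $H\times H$, so its image has at least that density in $H+\rho H$. Therefore $|H+\rho H|\leq n^{1+o(1)}$.

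For the rest of the proof, dimensions are over $\F_p$. Since $|H|=n^{1-o(1)}$, we have shown that $H$ has codimension $o(L)$ in both $H+\sigma H$ and $H+\tau H$. Equivalently, each of $\sigma,\tau$ maps a subspace of codimension $o(L)$ in $H$ back into $H$. This property passes to any fixed product of $\sigma$ and $\tau$, and in particular to the maps \eqref{eq:word}.

Moreover, $|\omega(H)|\geq|B''|$ because $\omega$ is injective on $B''$. Thus $\omega|_H$ has a kernel of dimension $o(L)$, and its image has codimension $o(L)$ in $R^b$.

\medskip\noindent\emph{Step 3: the matrices.}
Let $H_0$ be the set of $y\in E_0$ with $((y,0),0,\ldots,0)\in H$. On $H_0$ the map $y\mapsto y_0$ has a kernel of dimension $o(L)$, since this kernel embeds in that of $\omega|_H$. Let $H_0'$ be a complement of the kernel in $H_0$. Then there are $\F_p$-linear maps $Z_0=I,Z_1,\ldots,Z_s$ on $R$ such that
\begin{align}
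y_i=Z_iy_0\qquad\text{for all }y\in H_0'.
\end{align}
Let $H'$ be the set of $w\in H$ with $f_jw^0\in H_0'\oplus0$ for all $j$. By \eqref{eq:word} and Step 2, $H'$ has codimension $o(L)$ in $H$.

Take $w\in H'$, and let $u$ be the $E_1$ part of $w^0$. Then $u_{ij}=Z_iu_{0j}$ for all $i,j$. Also $u_{0j}=u_{j0}=Z_ju_{00}$. So $u_{ij}=Z_iZ_ju_{00}$, and for every $P$,
\begin{align}
P(Z)\,u_{00}=\sum_{i,j}c^P_{ij}u_{ij}=0.
\end{align}
As $w$ ranges over $H'$, the vector $u_{00}$ ranges over a subspace of codimension $o(L)$ in $R$, because $\omega(H')$ has codimension $o(L)$ in $R^b$. Hence $\rk P(Z)=o(\dim R)$ for every $P$, which is (a). \hfill$\square$

\subsection{Proof of Corollary \ref{cor:und}}
Users with no demand can be added freely, so let $K=5$. Kharlampovich \cite{Kh} constructed a finitely presented solvable group $\Gamma$ with undecidable word problem. Given a word $g$, let $\mathcal E_g$ have one variable for each generator, one for each inverse, and four more, $\alpha_1,\ldots,\alpha_4$. Its equations are the inverse relations, the defining relations of $\Gamma$, and
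\begin{align}
\alpha_1(1-g)\alpha_2+\alpha_3(1-g)\alpha_4=1.\label{eq:nontrivial}
\end{align}

Suppose $g=1$ in $\Gamma$. Then $1-g$ lies in the two-sided ideal generated by the group equations. If those hold up to rank $\varepsilon n$, the left side of \eqref{eq:nontrivial} has rank $O(\varepsilon n)$. So $\mathcal E_g$ is not approximately solvable.

Suppose $g\neq1$. Solvable groups are amenable, so $\Gamma$ has finite subsets, of sizes $n\to\infty$, that each generator preserves up to $o(n)$ points. Extend left multiplication by each generator to a permutation of such a set. These permutations satisfy every relation at all but $o(n)$ points, and $g$ fixes only $o(n)$ points. The corresponding permutation matrices therefore satisfy the group equations up to rank $o(n)$. The permutation $g$ has at most $n/2+o(n)$ cycles, so $\rk(1-g)\geq n/2-o(n)$. Choose the $\alpha_i$ so that the two terms in \eqref{eq:nontrivial} are projections onto disjoint sets of $n/2-o(n)$ coordinates. Then \eqref{eq:nontrivial} also holds up to rank $o(n)$.

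By Theorem \ref{thm:five}, deciding either $\Delta^*=c$ or $\Dl=c$ would decide whether $g=1$ in $\Gamma$. \hfill$\square$

\section{Conclusion}
Three is the largest number of users for which linear codes and Shannon-type inequalities settle every LCBC instance. Four is the largest number for which the linear capacity can always be computed exactly. With five users, exact evaluation is undecidable for linear and for arbitrary codes. The difficulty that motivates the study of generic instances in \cite{YJg} is therefore present already in very small networks.

Several questions remain. The four-user capacity under arbitrary codes is not determined here, and by Theorem \ref{thm:kakeya} any solution must also determine $\kappa_p$. We do not know whether non-linear codes help four users over $\F_2$. The program in Theorem \ref{thm:four} is finite but large, and it would be useful to know whether its value can be found in polynomial time.

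\appendix
\section{Proof of $\Ds=2$ for $\Lambda_4$}\label{app:sh}
The constraint of User $4$ in \eqref{eq:sh} gives $f({\bf S})+2\geq4$. It remains to construct a feasible $f$ with $f({\bf S})=2$.

For a subspace $T\subseteq\F_q^2$, let $\widehat T\subseteq\F_q^4$ be spanned by the forms $\alpha\bA+\beta\bC$ and $\alpha\bB+\beta\bD$ with $(\alpha,\beta)\in T$. The map $T\mapsto\widehat T$ preserves sums and intersections. Let $T_1,T_2,T_3,T_4$ be the lines spanned by $(1,0),(0,1),(1,1),(1,-1)$. They are distinct because $q$ is odd. We have $U_k=\widehat T_k$ for $k\leq3$, and $V_4'=\widehat T_4$.

Put $\mu_0(0)=0$, $\mu_0(T_k)=1$ for $k\leq3$, and $\mu_0(T)=2$ for all other $T$. This function is submodular on the subspaces of $\F_q^2$. For a subspace $W\subseteq\F_q^4$, define
\begin{align}
\mu(W)=\min_T\big[\mu_0(T)+\dim(W+\widehat T)-\dim\widehat T\big].
\end{align}
If $T,T'$ attain the minimum for $W,W'$, use $T+T'$ for $W+W'$ and $T\cap T'$ for $W\cap W'$. Since $(W\cap W')+(\widehat T\cap\widehat T')\subseteq(W+\widehat T)\cap(W'+\widehat T')$, this shows that $\mu$ is submodular. Also, for $W\subseteq W'$,
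\begin{align}
0\leq\mu(W')-\mu(W)\leq\dim W'-\dim W.\label{eq:lip}
\end{align}
From the definition, $\mu(0)=0$, $\mu(V_k')=\mu(U_k)=1$ for $k\leq3$, and $\mu(V_4')=\mu(\F_q^4)=2$.

For any set $W$ of forms, let $f(W)=\dim\langle W\rangle$ and $f({\bf S},W)=2+\mu(\langle W\rangle)$. The constraints \eqref{eq:sh} hold. Monotonicity follows from \eqref{eq:lip}, which with $W'=\F_q^4$ also gives $2+\mu(W)\geq\dim W$. For two sets that both contain ${\bf S}$, or both omit it, submodularity follows from that of $\mu$ or of dimension. If exactly one contains ${\bf S}$, it follows from $\mu(W+W')-\mu(W)\leq\dim W'-\dim(W\cap W')$, which is again \eqref{eq:lip}. \hfill$\square$

\section{Proof of Corollary \ref{cor:kakeya}}\label{app:kakeya}
By Theorem \ref{thm:kakeya}, it suffices to show that $k(n)=3^{n/\kappa_3+o(n)}$.

Let $\mathcal K\subseteq\F_3^n$ be a Kakeya set. For each $v\in\F_3^n$ choose $a$ with $a,a+v,a-v\in\mathcal K$, and form the pair $(a+v,a-v)$. These $3^n$ pairs have distinct differences, and their sums lie in $-\mathcal K$. Hence $3^n\leq k(n)^{\kappa_3}$.

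Conversely, let $G$ be admissible with $|G|=m(G)^\kappa$, and let $j$ be least with $|G|^j\geq3^n$. Let $\mathcal K_0$ be the union of the sets $\{x,y,-x-y\}$ over $(x,y)\in G^j$. Then $|\mathcal K_0|\leq3m(G)^j=O(3^{n/\kappa})$. For $x\neq y$, the set $\{x,y,-x-y\}$ is a line with direction $x-y$. So $\mathcal K_0$ contains lines in at least $(3^n-1)/2$ pairwise non-proportional directions. Fix exactly that many direction vectors.

Under a uniformly random linear map to $\F_3^n$, the images of these vectors are uniform and pairwise independent. Put $\beta=(3^n-1)/(2\cdot3^n)\in[1/3,1/2]$. A given non-zero vector is among the images with probability at least $\beta-\beta^2/2>1/4$. Since $3^n(3/4)^{4n}<1$, some $4n$ linear images of $\mathcal K_0$ together contain a line in every direction. Thus $k(n)=O(n3^{n/\kappa})$. Letting $\kappa$ approach $\kappa_3$ completes the proof. \hfill$\square$

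\begin{thebibliography}{99}\small
\bibitem{SJ} H.~Sun and S.~A. Jafar, ``On the capacity of computation broadcast,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020. arXiv:1903.07597.
\bibitem{YJ3} Y.~Yao and S.~A. Jafar, ``The capacity of 3 user linear computation broadcast,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024. arXiv:2206.10049.
\bibitem{MT} Y.~Ma and D.~Tuninetti, ``An achievable scheme for the K-user linear computation broadcast channel,'' in \emph{Proc. IEEE ISIT}, 2025. arXiv:2501.12322.
\bibitem{YJg} Y.~Yao and S.~A. Jafar, ``On the generic capacity of $K$-user symmetric linear computation broadcast,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~5, pp.~3693--3717, 2024. arXiv:2209.07602.
\bibitem{LS} E.~Lubetzky and U.~Stav, ``Nonlinear index coding outperforming the linear optimum,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{BKL} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \emph{Proc. IEEE FOCS}, 2011.
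\bibitem{SJns} H.~Sun and S.~A. Jafar, ``Index coding capacity: How far can one go with only Shannon inequalities?'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{Li} C.~T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.
\bibitem{KY} L.~K\"uhne and G.~Yashfe, ``On entropic and almost multilinear representability of matroids,'' arXiv preprint, 2022.
\bibitem{Yashfe} G.~Yashfe, ``On the recognition problem for limits of entropy polymatroids,'' arXiv preprint, 2025.
\bibitem{KT} N.~H. Katz and T.~Tao, ``Bounds on arithmetic projections, and applications to the Kakeya conjecture,'' \emph{Math. Res. Lett.}, vol.~6, pp.~625--630, 1999.
\bibitem{GP} I.~M. Gelfand and V.~A. Ponomarev, ``Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space,'' \emph{Colloq. Math. Soc. J\'anos Bolyai}, vol.~5, pp.~163--237, 1972.
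\bibitem{DR} V.~Dlab and C.~M. Ringel, \emph{Indecomposable Representations of Graphs and Algebras}, Mem. Amer. Math. Soc., no.~173, 1976.
\bibitem{Sun} H.~Sun, ``Capacity meets the four subspace problem: Distributed linear computation and the cross-ratio,'' arXiv:2610.42023, 2026.
\bibitem{CT} R.~Con and I.~Tamo, ``Nonlinear repair of Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{Reineke} M.~Reineke, ``Every projective variety is a quiver Grassmannian,'' \emph{Algebr. Represent. Theory}, vol.~16, 2013.
\bibitem{GGMT1} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, 2025.
\bibitem{GGMT2} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``Marton's conjecture in abelian groups with bounded torsion,'' arXiv:2404.02244, 2024.
\bibitem{AHLSW} N.~Alon, A.~Hassidim, E.~Lubetzky, U.~Stav, and A.~Weinstein, ``Broadcasting with side information,'' in \emph{Proc. IEEE FOCS}, 2008.
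\bibitem{Lemm} M.~Lemm, ``New counterexamples for sums-differences,'' \emph{Proc. Amer. Math. Soc.}, vol.~143, 2015.
\bibitem{Farnamfar} A.~Farnamfar, ``A new record for the Katz--Tao sum-difference exponent,'' arXiv:2611.19594, 2026.
\bibitem{KLSS} S.~Kopparty, V.~F. Lev, S.~Saraf, and M.~Sudan, ``Kakeya-type sets in finite vector spaces,'' \emph{J. Algebraic Combin.}, vol.~34, 2011.
\bibitem{TV} T.~Tao and V.~H. Vu, \emph{Additive Combinatorics}. Cambridge University Press, 2006.
\bibitem{Kh} O.~G. Kharlampovich, ``A finitely presented solvable group with unsolvable word problem,'' \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, vol.~45, 1981.
\end{thebibliography}
\end{document}
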